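\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}

\title[Motivic classes and degree three unramified cohomology]{A short proof that degree three unramified cohomology obstructs the triviality of $\set{BG}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia proved that the class of $BG$ in the Grothendieck ring of stacks is different from $1$ whenever the finite group $G$ has non-zero unramified cohomology in degree three. We give a short proof which needs neither the theorem of Colliot-Th\'el\`ene and Voisin, nor the completed Grothendieck ring, nor induction on subgroups.
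\end{abstract}

\maketitle

\section{Introduction}
Fix a finite group $G$ and a faithful representation $V$ of $G$ over a field $k$. The stable form of Noether's problem \cite{noether} asks whether $V/G$ is stably rational. The answer is the same for all $V$, and when it is positive one calls the classifying stack $BG$ stably rational.

Over $\Q$, the group $\Z/47\Z$ is a counterexample, by work of R.~Swan \cite{swan} and V.~Voskresenski\u{\i} \cite{voskresenskii}. Over $\C$, D.~Saltman \cite{saltman} found counterexamples by means of the unramified Brauer group $\on{Br}_{\on{nr}}(\C(V)^G/\C)$. E.~Peyre \cite{peyre} later constructed groups for which the unramified Brauer group vanishes, while the next obstruction $H^3_{\on{nr}}(\C(V)^G/\C,\Q/\Z)$ does not.

T.~Ekedahl \cite{ekedahl-stacks, ekedahl-group} studied a parallel problem: is the class $\set{BG}$ equal to $1$ in the Grothendieck ring of stacks $K_0(\on{Stacks}_k)$? He showed that it is for symmetric groups, and that over $\C$ it is not if the unramified Brauer group is non-zero \cite[Theorem 5.1]{ekedahl-group}. B.~Totaro \cite[Section 9]{totaro} asked whether, over $\C$, the two problems always have the same answer. A test case is the following question, attributed to Ekedahl in \cite{scavia}.

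\begin{question}\label{question}
Can $\set{BG}$ differ from $1$ in $K_0(\on{Stacks}_{\C})$ when $\on{Br}_{\on{nr}}(\C(V)^G/\C)$ vanishes?
\end{question}

F.~Scavia settled it with the next result \cite[Theorem 1.2]{scavia}, of which we give a simpler proof.

\begin{thm}[Scavia]\label{main}
Suppose that a finite group $G$ has a faithful complex representation $V$ with $H^3_{\on{nr}}(\C(V)^G/\C,\Q/\Z)\neq 0$. Then, for every field $k$ of characteristic zero, $\set{BG}\neq 1$ in $K_0(\on{Stacks}_k)$.
\end{thm}

\begin{cor}[Scavia]
Peyre's groups give a positive answer to Question~\ref{question}.
\end{cor}

Scavia uses the failure of the integral Hodge conjecture to define a sequence of invariants on the dimension completion of $K_0(\on{Var}_{\C})[\L^{-1}]$. He evaluates them on $\set{BG}$ by induction on subgroups, using a recursion of Ekedahl. He then identifies one of the values with $H^3_{\on{nr}}$ by a theorem of J.-L.~Colliot-Th\'el\`ene and C.~Voisin \cite{ctv}, whose proof rests on the Bloch--Kato conjecture, Bloch--Ogus theory and a decomposition of the diagonal. S.~Schreieder \cite[Section 3]{schreieder} has since given an elementary proof of their comparison modulo the image of $H^3_{\on{nr}}(-,\Q)$. Substituting it into Scavia's argument leaves the completion and the induction in place, and one must still show that this image is zero.

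Our proof takes place on a single representation $W$ of $G$, and has three steps.
\begin{enumerate}
\item If $\set{BG}=1$, clearing denominators produces $W$ and a dense open subset $\Omega\subseteq W$ with $\set{\Omega/G}=\set{\Omega}$ in $K_0(\on{Var}_{\C})$ itself. This replaces the completion and the induction.
\item One numerical invariant then shows that, on a smooth projective model of $W/G$, the group $H^4$ modulo algebraic classes is torsion-free.
\item Every unramified class of degree three therefore lifts to $\Q$-coefficients outside codimension two. A straight-line homotopy in $W$ shows that such a lift vanishes on a dense open subset. This replaces the theorem of Colliot-Th\'el\`ene and Voisin.
\end{enumerate}

Several ideas are borrowed. The extraction of torsion invariants from Bittner's presentation is due to Ekedahl. Its application to the cycle class map, together with the use of the Lefschetz theorem on $(1,1)$-classes, is due to Scavia: Proposition~\ref{tau} is a reduced form of his construction. Lemma~\ref{lift} adapts the easier half of Schreieder's argument, the half that does not need Hilbert's Theorem 90. The cone in Lemma~\ref{cone} is a classical device, familiar from Chow's moving lemma. All three statements are proved below. Like \cite{scavia}, we rely on resolution of singularities and on the foundational theorems of Bittner and Ekedahl recalled in Section~\ref{rings}. We do not reprove the additional fact, contained in \cite[Proposition 4.7]{scavia}, that $\set{BG}$ determines $H^3_{\on{nr}}$ up to isomorphism.

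\section{The Grothendieck ring of stacks}\label{rings}
Varieties are irreducible, and the words open and closed refer to the Zariski topology. The ring $K_0(\on{Var}_k)$ has an additive generator $\set{X}$ for each isomorphism class of $k$-schemes of finite type, and a relation $\set{X}=\set{Y}+\set{X\setminus Y}$ whenever $Y$ is closed in $X$. Multiplication comes from the product of schemes, and $\L$ denotes the class of $\A^1$. To obtain $K_0(\on{Stacks}_k)$, one allows all algebraic stacks of finite type with affine stabilizers, and also requires a vector bundle of rank $r$ over $\mathcal X$ to have the same class as $\A^r\times\mathcal X$.

\begin{thm}[Bittner {\cite[Theorem 3.1, Remark 3.2]{bittner}}]\label{bittner}
The additive group of $K_0(\on{Var}_{\C})$ is presented by the classes of smooth projective varieties and the relations $\set{\emptyset}=0$ and
\[\set{\widetilde X}+\set{Y}=\set{X}+\set{E},\]
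where $\widetilde X$ is the blow-up of $X$ along a smooth closed subvariety $Y$, and $E$ is the exceptional divisor.
\end{thm}

\begin{thm}[Ekedahl {\cite[Theorem 1.2]{ekedahl-stacks}, \cite[Proposition 3.1(i)]{ekedahl-group}}]\label{ekedahl}
The ring $K_0(\on{Stacks}_k)$ is the localization of $K_0(\on{Var}_k)$ at $\L$ and the elements $\L^r-1$, $r\geq 1$. For a finite subgroup $G\subseteq\on{GL}(V)$, one has $\set{BG}=\set{\on{GL}(V)/G}/\set{\on{GL}(V)}$.
\end{thm}

Call an open subset of a variety \emph{big} if its complement is empty or has codimension at least two. For a representation $W$ of $G$, let $W^\circ\subseteq W$ be the open subset of vectors with trivial stabilizer.

\begin{lemma}\label{denominators}
Suppose that $\set{BG}=1$ in $K_0(\on{Stacks}_{\C})$. Then there are a complex representation $W$ of $G$ with $\dim W\geq 2$ and $W^\circ$ big, and a $G$-stable dense open subset $\Omega\subseteq W^\circ$, such that
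\[\set{\Omega/G}=\set{\Omega}\quad\text{in }K_0(\on{Var}_{\C}).\]
\end{lemma}

\begin{proof}
Take a faithful representation $V$ of dimension $n\geq 2$. By Theorem~\ref{ekedahl}, the element $\set{\on{GL}(V)/G}-\set{\on{GL}(V)}$ of $K_0(\on{Var}_{\C})$ is killed by a product of factors $\L=\set{\A^1}$ and $\L^r-1=\set{\A^r\setminus 0}$. Such a product is the class of a dense open subset $S$ of some $\A^m$. Put
\[W:=\on{End}(V)\oplus\C^m,\qquad \Omega:=\on{GL}(V)\times S,\]
where $G$ acts by left multiplication on $\on{End}(V)\cong V^{\oplus n}$ and trivially on $\C^m$. Then $G$ acts freely on $\Omega$, and $\set{\Omega/G}=\set{\Omega}$. For $g\neq 1$, the fixed subspace $(V^g)^{\oplus n}\oplus\C^m$ has codimension at least $n\geq 2$, so $W^\circ$ is big.
\end{proof}

\section{Algebraic classes and unramified cohomology}\label{cohomology}
In this section varieties are complex, and their homology and cohomology are the singular ones. For a smooth projective variety $X$ and an integer $j$, consider the finitely generated group
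\[C_j(X):=\on{Coker}\bigl(\on{cl}\colon CH_j(X)\to H_{2j}(X,\Z)\bigr).\]
If $\dim X=d$, Poincar\'e duality identifies $C_{d-2}(X)$ with the quotient of $H^4(X,\Z)$ by the subgroup of algebraic classes.

If $X$ is any smooth variety and $Z\subseteq X$ is closed, smooth and of pure codimension $c$, then for each abelian group $A$ there is an exact Gysin sequence
\begin{equation}\label{gysin}
H^{i-2c}(Z,A)\to H^i(X,A)\to H^i(X\setminus Z,A)\xrightarrow{\partial} H^{i+1-2c}(Z,A).
\end{equation}
Applying it stratum by stratum, one sees that removing a closed subset of codimension at least three from $X$ does not change $H^4$.

For a finitely generated extension $K/\C$, the group $H^3_{\on{nr}}(K/\C,\Q/\Z)$ consists of the classes in $H^3(K,\Q/\Z)$ with zero residue at every discrete valuation of $K/\C$. We use two standard facts.
\begin{enumerate}[label=(U\arabic*)]
\item\label{stable} The group $H^3_{\on{nr}}$ is unchanged by purely transcendental extensions of $K$ \cite[Proposition 1.2]{cto}. By the no-name lemma, $H^3_{\on{nr}}(\C(V)^G/\C,\Q/\Z)$ is thus independent of the faithful representation $V$.
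\item\label{limit} For a smooth variety $X$, the comparison of \'etale and singular cohomology identifies $H^i(\C(X),\Q/\Z)$ with $\varinjlim H^i(U,\Q/\Z)$, where $U$ runs over the dense open subsets of $X$. Residues along prime divisors of $X$ are induced, up to sign, by the maps $\partial$ of \eqref{gysin}; see \cite[Section 3]{ct}.
\end{enumerate}

\begin{lemma}\label{lift}
Let $X$ be a smooth projective variety of dimension $d$ such that $C_{d-2}(X)$ is torsion-free. Then each $\alpha\in H^3_{\on{nr}}(\C(X)/\C,\Q/\Z)$ is the image of a class in $H^3(U,\Q)$, for some big open subset $U\subseteq X$.
\end{lemma}

\begin{proof}
By \ref{limit}, $\alpha$ is represented by a class $a\in H^3(X\setminus D,\Q/\Z)$, with $D\subsetneq X$ closed. Choose a closed subset $Z\subseteq D$, of codimension at least two in $X$, such that $D\setminus Z$ is a smooth divisor in $X\setminus Z$. As $\alpha$ is unramified, $\partial a\in H^2(D\setminus Z,\Q/\Z)$ vanishes on a dense open subset of $D\setminus Z$. Enlarging $Z$, we may assume that $\partial a=0$. By \eqref{gysin}, $\alpha$ then comes from $H^3(U,\Q/\Z)$, where $U:=X\setminus Z$ is big.

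This remains true if we add to $Z$ finitely many subvarieties of codimension two in $X$. Since $H^4(X,\Z)$ is finitely generated, we may therefore assume that the classes of the codimension two components of $Z$ generate the group of algebraic classes. Choose a closed subset $Z'\subseteq Z$, of codimension at least three in $X$, such that $Z\setminus Z'$ is smooth of pure codimension two. We have $H^4(X\setminus Z',\Z)=H^4(X,\Z)$, so \eqref{gysin} for $Z\setminus Z'\subseteq X\setminus Z'$ yields an exact sequence
\[0\to C_{d-2}(X)\to H^4(U,\Z)\to H^1(Z\setminus Z',\Z).\]
The first group is torsion-free by hypothesis, and the last because $H^1(-,\Z)=\on{Hom}(H_1(-,\Z),\Z)$. Hence $H^4(U,\Z)$ is torsion-free, and injects into $H^4(U,\Q)=H^4(U,\Z)\otimes\Q$. The exact sequence
\[H^3(U,\Q)\to H^3(U,\Q/\Z)\to H^4(U,\Z)\to H^4(U,\Q)\]
now shows that its first map is surjective.
\end{proof}

\begin{lemma}\label{cone}
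Every big open subset $U'$ of a complex vector space $W$ contains a dense open subset $O$ such that the inclusion $O(\C)\hookrightarrow U'(\C)$ is null-homotopic.
\end{lemma}

\begin{proof}
After a translation, $0\in U'$. Let $F:=W\setminus U'$. The closure of the cone $\C\cdot F$ has dimension at most $\dim F+1<\dim W$, so its complement $O$ is dense. Let $w\in O$. For $0<t\leq 1$ we have $tw\notin F$, since $w\notin\C\cdot F$; and $0\notin F$. Thus $(t,w)\mapsto tw$ is a homotopy in $U'$ from a constant map to the inclusion.
\end{proof}

\begin{prop}\label{vanishing}
Let $W$ be a $d$-dimensional complex representation of $G$ with $W^\circ$ big, and let $X$ be a smooth projective variety containing $W^\circ/G$ as a dense open subset. If $C_{d-2}(X)$ is torsion-free, then $H^3_{\on{nr}}(\C(W)^G/\C,\Q/\Z)=0$.
\end{prop}

\begin{proof}
Let $\alpha$ be an unramified class. By Lemma~\ref{lift}, it is the image of some $b\in H^3(U,\Q)$, with $U\subseteq X$ big. The map $\pi\colon W^\circ\to X$ is \'etale and $W^\circ$ is big, so $\pi^{-1}(U)$ is big in $W$. By Lemma~\ref{cone}, $\pi^*b$ vanishes on a dense open subset $O\subseteq\pi^{-1}(U)$. Replacing $O$ by $\bigcap_{g\in G}gO$, we may assume that it is $G$-stable. Since $O\to O/G$ is a finite covering, the transfer shows that $H^3(O/G,\Q)\to H^3(O,\Q)$ is injective. Hence $b$ vanishes on the dense open subset $O/G\subseteq U$, and $\alpha=0$.
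\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{tau}
Fix an integer $d\geq 2$.
\begin{enumerate}[label=(\alph*)]
\item There is a homomorphism $\tau$ from the additive group of $K_0(\on{Var}_{\C})$ to the multiplicative group $\Q^\times$ such that
\[\tau\set{X}=|C_{d-2}(X)_{\on{tors}}|\]
for smooth projective varieties $X$ of every dimension.
\item If $X$ has dimension $d$ and $U\subseteq X$ is dense and open, then $\tau\set{U}=\tau\set{X}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $f\colon\widetilde X\to X$ be a blow-up as in Theorem~\ref{bittner}, with center $Y$ of codimension $r\geq 1$. Write $p\colon E\to Y$ for the projection, $\iota\colon E\to\widetilde X$ for the inclusion, and $h:=c_1(\mathcal O_E(1))$. Let $F_j$ stand for either $CH_j$ or $H_{2j}(-,\Z)$. The projective bundle and blow-up formulas \cite[I, Theorem 7.31, Lemma 7.32; II, Theorems 9.25, 9.27]{voisin} state that the maps
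\begin{align*}
\bigoplus_{i=0}^{r-1}F_{j-i}(Y)&\to F_j(E), & (y_i)&\mapsto\sum_i h^{r-1-i}p^*y_i,\\
F_j(X)\oplus\bigoplus_{i=1}^{r-1}F_{j-i}(Y)&\to F_j(\widetilde X), & (x,(y_i))&\mapsto f^*x+\sum_i\iota_*(h^{r-1-i}p^*y_i)
\end{align*}
are isomorphisms. The cycle class map commutes with pullbacks, pushforwards and products, so the same decompositions hold for the cokernels $C_j$. Comparing them gives
\[C_j(\widetilde X)\oplus C_j(Y)\cong C_j(X)\oplus C_j(E).\]
Put $j=d-2$, take the orders of the torsion subgroups, and apply Theorem~\ref{bittner}.

(b) By resolution of singularities and induction on the dimension, $\set{X\setminus U}$ is an integer combination of classes of smooth projective varieties $Y$ with $\dim Y<d$. It suffices to see that $C_{d-2}(Y)$ is torsion-free for these. If $\dim Y\leq d-2$, then $H_{2d-4}(Y,\Z)$ is zero or is generated by the fundamental class, so $C_{d-2}(Y)=0$. If $\dim Y=d-1$, then $C_{d-2}(Y)=H^2(Y,\Z)/c_1(\on{Pic}Y)$. By the exponential sequence and GAGA, this group embeds in the complex vector space $H^2(Y,\mathcal O_Y)$.
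\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\set{BG}=1$ in $K_0(\on{Stacks}_k)$. Schemes of finite type over $k$ and morphisms between them descend to finitely generated subfields $k_0\subseteq k$, so $K_0(\on{Var}_k)=\varinjlim K_0(\on{Var}_{k_0})$. By Theorem~\ref{ekedahl}, the same holds for stacks. Thus $\set{BG}=1$ over some $k_0$, and hence over $\C$, since $k_0$ embeds in $\C$.

Take $W$ and $\Omega$ as in Lemma~\ref{denominators}, and let $\tau$ be the homomorphism of Proposition~\ref{tau} for $d:=\dim W$. By resolution of singularities, the smooth quasi-projective variety $W^\circ/G$ is a dense open subset of a smooth projective variety $X$. Now $\Omega/G$ is dense and open in $X$, and $\Omega$ is dense and open in $\P^d$, whose homology is generated by linear subspaces. Therefore
\[|C_{d-2}(X)_{\on{tors}}|=\tau\set{X}=\tau\set{\Omega/G}=\tau\set{\Omega}=\tau\set{\P^d}=1.\]
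Proposition~\ref{vanishing} gives $H^3_{\on{nr}}(\C(W)^G/\C,\Q/\Z)=0$. By \ref{stable}, this contradicts the hypothesis on $V$.
\end{proof}

\end{document}
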